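# The difference formula for $p$-adic heights from one congruence modulo $B_{\mathrm{dR}}^+$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adachi, Katagiri and Shii express the difference of the $p$-adic heights attached to the two Frobenius eigenlines of a two-dimensional symplectic Galois representation in terms of Bloch–Kato logarithms. We prove their theorem, in full generality, from a one-line congruence modulo $B_{\mathrm{dR}}^+$. The congruence uses only the definition of the Bloch–Kato exponential. It applies in any dimension and to any two splittings of the Hodge filtration.

## 1. Statements and previous work

Let $F$ be a number field and $E/\mathbb Q_p$ a finite extension. Unmarked tensor products are over $\mathbb Q_p$. For an $E$-linear Galois representation $X$, put $X'=\operatorname{Hom}_E(X,E(1))$. Write $(\ ,\ ):X'\times X\to E(1)$ for the evaluation pairing, and also for its $B_{\mathrm{dR}}$-bilinear extension. For $v\mid p$ put $G_v=G_{F_v}$ and
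$$
D_v(X)=(B_{\mathrm{dR}}\otimes X)^{G_v},\qquad D_v^+(X)=(B_{\mathrm{dR}}^+\otimes X)^{G_v},\qquad R_v=D_v(E(1))=F_v\otimes E .
$$
Since $D_v^+(E(1))=0$, evaluation pairs $D_v(X')/D_v^+(X')$ with $D_v^+(X)$, with values in $R_v$.

Let $V$ be a finite-dimensional continuous $E$-representation of $G_F$. We make the following assumptions, which hold under (Hyp 1)–(Hyp 3) of [AKS].

* $V$ is unramified outside finitely many places.
* At finite $v\nmid p$, all the local Galois cohomology of $V$ and $V'$ vanishes.
* At $v\mid p$, $V$ is semistable and $D_{\mathrm{cris}}(V)^{\varphi=1}=D_{\mathrm{cris}}(V')^{\varphi=1}=0$.

For $v\mid p$ and $X=V$ or $V'$, the Bloch–Kato exponential is then an isomorphism $\exp:D_v(X)/D_v^+(X)\to H^1_f(F_v,X)$ [BK, 3.8.4 and 3.10]. Its inverse is denoted by $\log$.

Fix a continuous homomorphism $l:\mathbb A_F^\times/F^\times\to\mathbb Q_p$. By Kummer theory its components give $E$-linear maps $l_v:H^1(F_v,E(1))\to E$. A *Hodge splitting* is a family $N=(N_v)_{v\mid p}$ of $E$-linear sections of the maps $D_v(V)\to D_v(V)/D_v^+(V)$. To these data Nekovář [Ne], extending work of Zarhin [Za], attaches a height pairing
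$$
\langle\ ,\ \rangle_N:H^1_f(F,V')\times H^1_f(F,V)\to E .
$$
We use the normalization of [AKS, §2], recalled in §2 below.

### The main theorem

Suppose that $\dim_E V=2$ and that $V$ has a perfect, alternating, equivariant pairing $[\ ,\ ]:V\times V\to E(1)$. Identify $V$ with $V'$ by $x\mapsto[x,\cdot\,]$.

For $v\mid p$, let $F_{v,0}$ be the maximal unramified subfield of $F_v$. Put $\phi=\varphi^{[F_{v,0}:\mathbb Q_p]}$, and extend it $F_v$-linearly from $D_{\mathrm{st}}(V)$ to $D_v(V)$. Assume (Hyp 4) of [AKS]: $D_v^+(V)=R_v\omega_v$, where $\omega_v,\phi\omega_v$ is an $R_v$-basis of $D_v(V)$.

The characteristic polynomial of $\phi$ has coefficients in $E$ (see §4). Let $\alpha_v,\beta_v$ be its roots. All the constructions in §2 commute with finite extension of $E$, so we may and do assume that $E$ contains these roots. Define $R_v$-linear Hodge splittings by
$$
N_{\alpha,v}(\phi\omega_v)=\phi\omega_v-\beta_v\omega_v,\qquad N_{\beta,v}(\phi\omega_v)=\phi\omega_v-\alpha_v\omega_v .
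$$
Their images are eigenlines of $\phi$ for $\alpha_v$ and $\beta_v$ respectively. Finally put $\lambda_v(a)=[\omega_v,\log a_v]\in R_v$. This is written $\log^{\mathrm{BK}}_{V_v}(a_v)(\omega_v)$ in [AKS].

**Theorem A** (the main theorem of [AKS, §3.2]). *For all $a,d\in H^1_f(F,V)$,*
$$
\langle d,a\rangle_{N_\alpha}-\langle d,a\rangle_{N_\beta}
=\sum_{v\mid p}(\alpha_v-\beta_v)\,(l_v\circ\exp)\!\left(\frac{\lambda_v(d)\,\lambda_v(a)}{[\phi\omega_v,\omega_v]}\right).
$$

We obtain it as a special case of the next formula, in which $V$ has any dimension and need not be self-dual.

**Theorem B.** *For any Hodge splittings $N,M$, any $d\in H^1_f(F,V')$ and any $a\in H^1_f(F,V)$,*
$$
\langle d,a\rangle_N-\langle d,a\rangle_M
=\sum_{v\mid p}(l_v\circ\exp)\Big(\big(\log d_v,\ (N_v-M_v)\log a_v\big)\Big).
$$

### Previous work

For elliptic curves the formula is found in the work of Kobayashi [Ko] and Burungale–Kobayashi–Ota [BKO], building on Bernardi–Perrin-Riou [BPR].

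The only earlier proof of Theorem A known to us is that of [AKS]. After subtracting the definitions of the two heights, it has four steps.

1. It constructs a Frobenius-fixed lift in the extension defined by $d$, using repeated snake lemmas for the monodromy operator and for $\varphi-1$.
2. It pushes out the universal extension along $d$ and dualizes the resulting splittings.
3. It introduces the group of rigidified extensions. It then invokes a semistable analogue of [Ne, Lemma 2.7] to identify $\log d_v$ with a lift in $\mathrm{Fil}^0$ minus the Frobenius-fixed lift.
4. It expands this difference in dual bases.

For Jacobians with good reduction and $F_v=\mathbb Q_p$ there is a second route. One can subtract two instances of the matrix formula for local heights in [BDMTV, Lemma 5.5] (see also [BBHJM, §2]). That formula requires a Frobenius trivialization and a filtered trivialization of the whole mixed extension. The comparison in step 3 is again needed to recognize the matrix entries as Bloch–Kato logarithms.

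### What is new

The contribution of this note is the proof. Both routes above compute in filtered Frobenius modules and then use a comparison lemma to return to the Bloch–Kato logarithm. We compute before taking Galois invariants. There a single period $b$, the one that defines the exponential, gives both the logarithm and the Frobenius splitting.

Steps 1–4 are thereby replaced by the two lines (5) and (6) below. We never choose a lift in $\mathrm{Fil}^0$, so the comparison lemma is neither cited nor reproved. The monodromy operator, rigidified extensions and the exactness of $D_{\mathrm{st}}$ and $\mathrm{Fil}^0D_{\mathrm{dR}}$ are not used. Beyond the facts needed to state the theorems, the only input is linear algebra.

We claim no priority for the shape of Theorem B. For $R_v$-linear splittings and free $D_v^+(V)$, it is implicit in [AKS, §3.1].

## 2. The two definitions

Fix $v\mid p$ and write $G,D,D^+,R$ for $G_v,D_v,D_v^+,R_v$. Put $B_e=B_{\mathrm{cris}}^{\varphi=1}$. For $x_1,x_2\in B_{\mathrm{dR}}\otimes X$, write
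$$
x_1\equiv x_2\quad\text{if}\quad x_1-x_2\in B_{\mathrm{dR}}^+\otimes X .
$$

### The exponential

The fundamental exact sequence [BK, 1.17] gives an exact sequence
$$
0\to X\to B_e\otimes X\to (B_{\mathrm{dR}}/B_{\mathrm{dR}}^+)\otimes X\to0 .
$$
So every $x\in D(X)$ is congruent to some $b\in B_e\otimes X$, unique up to adding an element of $X$. By definition, $\exp(x)\in H^1(F_v,X)$ is the class of the cocycle $g\mapsto gb-b$.

Thus $\exp$ is $E$-linear, is functorial in $X$, and takes equal values on congruent elements. Adding an element of $X$ to $b$ changes the cocycle by an arbitrary coboundary. Hence:

$$
\text{every cocycle representing }\exp(x)\text{ is }g\mapsto gb-b\text{ for some }b\in B_e\otimes X\text{ with }b\equiv x. \tag{1}
$$

### The height

Give $T=H^1_f(F,V')$ the trivial Galois action, and let
$$
0\to V'\to Y\to T\to0
$$
be the universal extension. This means that whenever $e\in Y$ lifts $d\in T$, the cocycle $g\mapsto ge-e$ represents $d$. Let
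$$
0\to T'\xrightarrow{\ \iota\ }W\xrightarrow{\ \pi\ }V\to0
$$
be the dual extension, so that $Y=W'$. For $y\in V'$, $w\in W$, $c\in T'$, and $e\in Y$ lifting $d$, duality says that
$$
(y,w)=(y,\pi w),\qquad (e,\iota c)=c(d). \tag{2}
$$
Since $T$ has trivial action, $D(T')=\operatorname{Hom}_E(T,R)$ and $H^1(F_v,T')=\operatorname{Hom}_E(T,H^1(F_v,E(1)))$.

The construction of the height starts by choosing a mixed extension, independently of $N$. Its connecting map assigns to each $a\in H^1_f(F,V)$ a class $m\in H^1(F,W)$ with $\pi m=a$. The height $\langle d,a\rangle_N$ is a sum of local terms $h_v$, and the terms at places not dividing $p$ do not involve $N$.

At $v\mid p$, each $d\in T$ has a unique lift
$$
d^\varphi\in D_{\mathrm{cris}}(Y)^{\varphi=1}=(B_e\otimes Y)^G .
$$
The *Frobenius splitting* is the unique section $\sigma:D(V)\to D(W)$ of $\pi$ such that
$$
(d^\varphi,\sigma x)=0\qquad\text{for all }d\in T,\ x\in D(V). \tag{3}
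$$
The existence and uniqueness of $d^\varphi$ and $\sigma$ are proved at the start of §3.

The classes $m_v$ and $\exp(\sigma N_v\log a_v)$ in $H^1(F_v,W)$ both map to $a_v$ under $\pi$. Moreover $\iota$ is injective on $H^1$, because $V^G\subset D_{\mathrm{cris}}(V)^{\varphi=1}=0$. So the first equation below determines a class $k_N\in H^1(F_v,T')$, and the second defines the local term:
$$
\iota k_N=m_v-\exp(\sigma N_v\log a_v),\qquad h_{v,N}(d,a)=-l_v\big(k_N(d)\big). \tag{4}
$$

In the notation of [AKS, §§2.4–2.5], we have $T=B^*$, $W=\mathcal E_2$, $m_v=[\mathcal E_v](a)$, $d^\varphi=s_v(d)$, $\sigma=\mathscr D(\bar s_v')$ and $k_N=w_v(m_v)$.

## 3. Proof of Theorem B

Let $e\in Y$ have image $d\in T$, and let $y\in D(V')$ represent $\log d_v$. The cocycle $g\mapsto ge-e$ on $G$ represents $d_v=\exp(y)$. By (1), it equals $g\mapsto gb-b$ for some $b\in B_e\otimes V'$ congruent to $y$. Thus $e-b$ is a $G$-invariant lift of $d$ to $B_e\otimes Y$:
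$$
d^\varphi=e-b,\qquad b\equiv y. \tag{5}
$$
This lift is unique, and hence linear in $d$, because $(B_e\otimes V')^G=0$. So $d\mapsto d^\varphi$ splits $B_{\mathrm{dR}}\otimes Y\to B_{\mathrm{dR}}\otimes T$ equivariantly. The dual splitting, restricted to invariants, is $\sigma$.

**Lemma.** *For $\xi\in D^+(V)$, define $c_\xi\in D(T')$ by $c_\xi(d)=(\log d_v,\xi)$. Then $\sigma\xi\equiv\iota c_\xi$.*

*Proof.* For any $e\in Y$, with $d,y,b$ as above, we have in $B_{\mathrm{dR}}\otimes E(1)$
$$
(e,\sigma\xi)=(b,\sigma\xi)=(b,\xi)\equiv(y,\xi)=(e,\iota c_\xi). \tag{6}
$$
The first equality holds by (3) and (5), and the other two hold by (2). The congruence holds because $b-y$ and $\xi$ both have coefficients in the ring $B_{\mathrm{dR}}^+$. As $e$ runs through a basis of $Y=W'$, the maps $(e,\cdot\,)$ form a system of coordinates on $W$. Hence $\sigma\xi\equiv\iota c_\xi$. ∎

Now take $\xi=(N_v-M_v)\log a_v$. It lies in $D^+(V)$ because $N_v$ and $M_v$ are both sections. Subtracting the two instances of (4) and applying the lemma gives
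$$
\iota(k_M-k_N)=\exp(\sigma\xi)=\exp(\iota c_\xi)=\iota\exp(c_\xi).
$$
Cancel $\iota$, evaluate at $d$, and apply $l_v$. The result is
$$
h_{v,N}(d,a)-h_{v,M}(d,a)=(l_v\circ\exp)\big((\log d_v,\xi)\big). \tag{7}
$$
The local terms away from $p$ are the same for $N$ and $M$, so summing (7) over $v\mid p$ proves Theorem B. ∎

## 4. Proof of Theorem A

Fix $v\mid p$ and drop it from $\omega_v,\alpha_v,\beta_v,\lambda_v$.

We first check that the characteristic polynomial of $\phi$ has coefficients in $E$. The module $D_{\mathrm{st}}(V)$ is free over $F_{v,0}\otimes E$, and $\varphi$ is a semilinear bijection commuting with $\phi$. So the matrix of $\phi$ in a basis $(\varphi x_i)$ is the Frobenius conjugate of its matrix in the basis $(x_i)$. The coefficients of the characteristic polynomial are therefore fixed by Frobenius, and so lie in $\mathbb Q_p\otimes E=E$.

Put $\delta=[\phi\omega,\omega]$. It is a unit of $R$, because the pairing on $D(V)$ is perfect and alternating and $\omega,\phi\omega$ is a basis. Modulo $D^+(V)$, write
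$$
\log a_v=r\,\phi\omega,\qquad \log d_v=s\,\phi\omega\qquad (r,s\in R).
$$
Then $\lambda(a)=-r\delta$, $\lambda(d)=-s\delta$ and $(N_{\alpha,v}-N_{\beta,v})\log a_v=(\alpha-\beta)\,r\,\omega$. Therefore
$$
\big[\log d_v,\ (N_{\alpha,v}-N_{\beta,v})\log a_v\big]=(\alpha-\beta)\,rs\,\delta=(\alpha-\beta)\,\frac{\lambda(d)\lambda(a)}{\delta}.
$$
Substituting this into Theorem B and using the $E$-linearity of $l_v\circ\exp$ proves Theorem A. ∎

## 5. Remarks

**The cyclotomic case over $\mathbb Q$.** Let $F=\mathbb Q$ and let $l$ be the cyclotomic logarithm, so that $l_p=-\log_p$. The Bloch–Kato exponential of $\mathbb Q_p(1)$ is the usual exponential followed by the Kummer map [BK, 3.10.1]. Hence $l_p\circ\exp=-\mathrm{id}$, and Theorem A gives the formula in the introduction of [AKS]:
$$
\langle a,a\rangle_{N_\alpha}-\langle a,a\rangle_{N_\beta}=\frac{\beta-\alpha}{[\varphi\omega,\omega]}\,\lambda_p(a)^2 .
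$$
If $\alpha\ne\beta$ and $a_p\neq0$, the right side is nonzero. This recovers their corollary that at least one of the two pairings is non-trivial.

**Semistability.** The proof of the local identity (7) does not use semistability. The definition (4) and the argument of §3 apply unchanged to any de Rham $V$ with $D_{\mathrm{cris}}(V)^{\varphi=1}=D_{\mathrm{cris}}(V')^{\varphi=1}=0$, and to any lift $m_v\in H^1(F_v,W)$ of $a_v$.
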